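\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,textcomp}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ba}{\mathbf{a}}

\title{K-moduli of the Fano family \textnumero 3.13 in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geqslant 3$, we find all K-semistable and K-polystable limits of complete intersections of divisors of degree $(1,1,0)$, $(0,1,1)$, $(1,0,1)$ in $\PP^n\times\PP^n\times\PP^n$. Their K-moduli stack is a GIT quotient stack, and their K-moduli space is $\PP^{\lfloor (n+1)/2\rfloor}$. The Pfaffian limit that is known for $n=2$ is thus the only one in the series that is not a complete intersection.
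\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. The K-semistable Fano varieties of dimension $d$ form an algebraic stack $\mathcal{M}^{\mathrm{Kss}}_d$. Each of its connected components has a projective good moduli space, whose points are the K-polystable members \cite{Xu}.

Abban, Cheltsov, Denisova, Etxabarri-Alberdi, Kaloghiros, Jiao, Martinez-Garcia and Papazachariou \cite{ACD} found the K-polystable singular limits in the Mori--Mukai families \textnumero 2.22, 3.12, 4.13 and 3.13, whose moduli are one-dimensional. Several larger components for 3-folds have been described since, see for instance \cite{CT,CFFK,LZ,CKSZ}. Complete descriptions beyond dimension three are rare; they include intersections of two quadrics \cite{SS} and cubic 4-folds \cite{Liu}. For general complete intersections in a projective space, K-polystability is proved in \cite{CDD}.

Here we extend the part of the Main Theorem of \cite{ACD} that concerns family \textnumero 3.13 to the whole series of Fano varieties that begins with this family. The other three families are not considered.

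\subsection{Family \textnumero 3.13 in dimension $3n-3$}

Fix $n\geqslant 2$, and set $N=n+1$ and $V=\CC^N$. For a triple $\ba=(a_1,a_2,a_3)$ of non-zero bilinear forms on $V$, let
$$
X_{\ba}=\big\{a_1(x_1,x_2)=a_2(x_2,x_3)=a_3(x_3,x_1)=0\big\}\subset\PP^n\times\PP^n\times\PP^n.
$$
For general $\ba$, this is a smooth Fano variety of dimension $3n-3$ with anticanonical bundle $\OO(n-1,n-1,n-1)$. For $n=2$, we get family \textnumero 3.13. The triples are parametrised by $\mathbf{P}=(\PP^{N^2-1})^3$, on which $\Gamma=\mathrm{PGL}_N(\CC)^3\rtimes\mathfrak{S}_3$ acts. GIT stability always refers to $\OO_{\mathbf P}(1,1,1)$.

Write $N=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. Denote the coordinates on $V$ by $p_1,q_1,\ldots,p_m,q_m$, together with $w$ if $\varepsilon=1$. We call the plane with coordinates $p_i,q_i$ the $i$-th \emph{block}. For $s\in\CC^m$, set
$$
\psi_s(x,y)=\sum_{i=1}^m\big(p_i(x)q_i(y)+s_iq_i(x)p_i(y)\big)+\varepsilon w(x)w(y),
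\qquad X_s=X_{(\psi_s,\psi_s,\psi_s)}.
$$
The variety $X_s$ is singular exactly when $s_i^3\in\{0,-1\}$ for some $i$.

\begin{maintheorem*}
Let $n\geqslant 3$.
\begin{enumerate}
\item For every $s\in\CC^m$, the variety $X_s$ is a K-polystable Fano variety.
\item The scheme $X_{\ba}$ is a K-semistable (respectively, K-polystable) Fano variety of dimension $3n-3$ if and only if $\ba$ is GIT semistable (respectively, GIT polystable).
\item The map $\ba\mapsto X_{\ba}$ identifies $[\mathbf{P}^{\mathrm{ss}}/\Gamma]$ with a connected component of $\mathcal{M}^{\mathrm{Kss}}_{3n-3}$. Its good moduli space is $\PP^m$, and its K-polystable members are the varieties $X_s$.
\end{enumerate}
\end{maintheorem*}

We know of no earlier result on the K-stability of these varieties for $n\geqslant 3$, even for general $\ba$.

\begin{corollary}
For every $n\geqslant 2$, the K-moduli space of this family is $\PP^{\lfloor (n+1)/2\rfloor}$. Every K-polystable limit is a complete intersection $X_{\ba}$, except for the Pfaffian 3-fold $X^\prime_\infty$ of \cite{ACD}.
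\end{corollary}

\begin{proof}
For $n=2$, see \cite[Main Theorem and Corollary 1.2]{ACD}. For $n\geqslant 3$, apply our Main Theorem.
\end{proof}

Let $A_j$ be the matrix of $a_j$. If all $A_j$ are invertible, we call $A_3^{-1}A_2^TA_1^{-1}A_3^TA_2^{-1}A_1^T$ the \emph{holonomy} of $\ba$.

\begin{corollary}
Suppose that $n\geqslant 3$ and $X_{\ba}$ is smooth of dimension $3n-3$. Then $X_{\ba}$ is K-semistable. It has a K\"ahler--Einstein metric if and only if the holonomy of $\ba$ is diagonalisable.
\end{corollary}

\begin{proof}
If $a_1$ were degenerate, a point of $X_{\ba}$ with $x_1$ and $x_2$ in its two kernels would be singular. The same applies to $a_2$ and $a_3$. So the invariant $\prod\det A_j$ is non-zero, and $\ba$ is semistable. By Lemma~\ref{lemma:GIT}, it is polystable if and only if its holonomy is diagonalisable. Now use the Main Theorem and the equivalence of K-polystability with the existence of a K\"ahler--Einstein metric \cite{CDS,Tian}.
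\end{proof}

\subsection{Why dimension three is special}
For $n=2$, the 3-fold $X_s$ with $s=-1$ is GIT polystable but K-unstable, and its place in K-moduli is taken by $X^\prime_\infty$. This is the failure of GIT discussed in \cite[\S 1.2]{ACD}. For $n\geqslant 3$, the form $\psi_s$ has at least two blocks, and our proof plays one block against another.

The proofs in \cite{ACD} rest on Zariski decompositions and the admissible flags of \cite{AZ}. We instead bound the vanishing orders of a basis of sections by a Wronskian, a device that goes back to value distribution theory \cite{Cartan}. The bound involves the three contact forms $a_j(dx_j,x_{j+1})$. Their non-integrability prevents them from vanishing to high order along a divisor of small log discrepancy.

\subsection{Structure of the paper}
Section~\ref{section:strategy} sets up the Wronskian method, and Section~\ref{section:geometry} describes the varieties $X_s$. In Section~\ref{section:bound}, we obtain a lower bound for the $\beta$-invariant. Sections~\ref{section:general} and \ref{section:special} use it to prove part (1) of the Main Theorem. Parts (2) and (3) are deduced in Section~\ref{section:moduli}.

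\section{Strategy of the proof}
\label{section:strategy}

Let $X$ be a Fano variety of dimension $d$ with canonical Gorenstein singularities, and let $\EE$ be a prime divisor over $X$. Write $v=\mathrm{ord}_{\EE}$, let $A$ be the log discrepancy of $\EE$, and set $\beta(\EE)=A-S_X(\EE)$. By \cite{FO,BJ},
\begin{equation}
\label{equation:S}
S_X(\EE)=\lim_{k\to\infty}\max\frac{v(\sigma_1)+\cdots+v(\sigma_h)}{kh},
\end{equation}
where the maximum is taken over all bases $\sigma_1,\ldots,\sigma_h$ of $H^0(X,-kK_X)$. We apply Zhuang's criterion \cite[Corollary~4.14]{Zhuang}: given a reductive group $G$ acting on $X$, positivity of $\beta$ on the $G$-invariant prime divisors over $X$ implies K-polystability.

Let $F=\CC(X)$, let $\OO\subset F$ be the valuation ring of $v$, and let $t$ be a uniformiser. Let $L$ be the $\OO$-module of $\CC$-derivations of $F$ that preserve $\OO$ and $t\OO$. If $t,t_2,\ldots,t_d$ are local coordinates at a general point of $\EE$, then $t\partial_t,\partial_{t_2},\ldots,\partial_{t_d}$ is a basis of $L$ whose elements commute.

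If $\alpha$ is an exterior form or a polynomial on $L\otimes F$, let $v(\alpha)$ be the least order of its coefficients in a basis of $L$. Define $v(\alpha|L^\prime)$ for a submodule $L^\prime\subset L$ in the same way. The following facts are immediate.
\begin{itemize}
\item The module $L$ is closed under the Lie bracket, and $v(df)\geqslant v(f)$ for $f\in F$.
\item One has $v(\alpha|L^\prime)\geqslant v(\alpha)$ and $v(\alpha\wedge\alpha^\prime)\geqslant v(\alpha)+v(\alpha^\prime)$. On products of polynomials, $v$ is additive.
\item If $\Omega$ generates $\omega_X$ at the generic point of the centre of $\EE$, then $v(\Omega)=A$.
\item If $\EE$ is $G$-invariant, then $G$ preserves the orders of forms, and the vector fields of $G$ lie in $L$.
\end{itemize}
The \emph{successive orders} of an ordered basis $\ell_1,\ldots,\ell_d$ of rational $1$-forms are the integers
$$
\nu_i=v\big(\ell_i\,|\,L\cap\ker\ell_1\cap\cdots\cap\ker\ell_{i-1}\big).
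$$
There is a basis $\tau_1,\ldots,\tau_d$ of $L^*$ such that
\begin{equation}
\label{equation:triangular}
\ell_i\in t^{\nu_i}\tau_i+F\tau_1+\cdots+F\tau_{i-1}.
\end{equation}
Hence $v(\bigwedge_{i\in I}\ell_i)\leqslant\sum_{i\in I}\nu_i$ for every set $I$, with equality if $I$ is an initial segment.

A commuting basis of $L$ gives the Taylor homomorphism $f\mapsto\sum_\alpha\partial^\alpha(f)\tau^\alpha/\alpha!$ from $F$ to the ring $F[[\tau]]$ of formal functions on $L\otimes F$. For $g_1,\ldots,g_h\in F[[\tau]]$, let $W(g_1,\ldots,g_h)$ be the least order of an $h\times h$ minor of their matrix of coefficients. It can be computed in any basis of $L^*$.

\begin{lemma}
\label{lemma:Wronskian}
The following assertions hold.
\begin{enumerate}
\item If $g_i$ is the Taylor series of $f_i\in F$, then $\sum v(f_i)\leqslant W(g_1,\ldots,g_h)$.
\item Replacing every $g_i$ by its homogeneous part of lowest degree does not decrease $W$.
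\item Multiplying every $g_i$ by a polynomial $D\ne 0$ adds $hv(D)$ to $W$.
\item For distinct monomials, $W(\ell^{\alpha_1},\ldots,\ell^{\alpha_h})\leqslant\sum_i\alpha_i\cdot\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), all coefficients of $g_i$ have order at least $v(f_i)$. In (2), a non-zero minor for the lowest parts equals the same minor for the $g_i$, which is block triangular. In (3), multiplication by $t^{-v(D)}D$ is injective modulo $t$. In (4), the minor on the columns $\tau^{\alpha_i}$ is triangular by \eqref{equation:triangular}.
\end{proof}

\section{The Fano varieties $X_s$}
\label{section:geometry}

The index $j$ is always taken modulo $3$. The first lemma holds for every $N\geqslant 1$.

\begin{lemma}
\label{lemma:invariants}
One has
$$
\det\begin{pmatrix}0&fA_1&gA_3^T\\ gA_1^T&0&fA_2\\ fA_3&gA_2^T&0\end{pmatrix}=\sum_{k=0}^Nc_k(\ba)f^{3N-3k}g^{3k},
$$
where $c_k=c_{N-k}$ is homogeneous of degree $N$ in each $a_j$. Changes of basis $M_1,M_2,M_3$ in the three copies of $V$ multiply $c_k$ by $\prod(\det M_j)^2$. For $\ba=(\psi_s,\psi_s,\psi_s)$, the determinant is
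$$
\pm(f^3+g^3)^\varepsilon\prod_{i=1}^m(f^3+s_i^3g^3)(s_i^3f^3+g^3)\ne 0.
$$
\end{lemma}

\begin{proof}
Suppose that a term of the determinant uses $l_j$ entries of $fA_j$ and $k_j$ entries of $gA_j^T$. Counting rows and columns gives $l_j+k_{j-1}=l_j+k_{j+1}=N$. So $k_1=k_2=k_3$ and $l_j+k_j=N$. Transposition swaps $f$ and $g$. The last formula is computed block by block.
\end{proof}

From now on, $n\geqslant 3$, so that $m\geqslant 2$. Write $X=X_s$ and $\psi=\psi_s$. For $(x_1,x_2,x_3)\in X$, set
$$
\xi_j=\psi(\,\cdot\,,x_{j+1}),\qquad \eta_j=\psi(x_{j-1},\,\cdot\,),\qquad p_{ij}=p_i(x_j),\qquad q_{ij}=q_i(x_j).
$$

The only multiplicative relation between the six monomials of the $i$-th block is $\prod_j p_{ij}q_{i,j+1}=\prod_j q_{ij}p_{i,j+1}$. So, up to rescaling the coordinates, the triple $(\psi,\psi,\psi)$ depends only on the numbers $s_i^3$. We assume that $s_i=\pm 1$ whenever $s_i^3=\pm 1$. Swapping $p_i$ and $q_i$ and rescaling replaces a non-zero $s_i$ by $s_i^{-1}$.

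\begin{lemma}
\label{lemma:singularities}
The scheme $X$ is a Fano variety of dimension $3n-3$ with canonical Gorenstein singularities. It is singular if and only if $s_i\in\{0,-1\}$ for some $i$.
\end{lemma}

\begin{proof}
A relation $\sum\lambda_jda_j=0$ at a point of $X$ means that $\lambda_j\xi_j+\lambda_{j-1}\eta_j=0$ for all $j$. No non-zero vector lies in both kernels of $\psi$, so $\xi_1$ and $\eta_3$ do not both vanish. Hence $\lambda_3=0$ implies $\lambda_1\lambda_2=0$. By symmetry, no relation has exactly two non-zero coefficients. So the space of relations is at most one-dimensional.

Suppose that $da_1=0$. Then $x_1$ and $x_2$ lie in the two kernels of $\psi$. So $\xi_3$ is a non-zero combination of the $p_i$, and $\eta_3$ is a non-zero combination of the $q_i$. Thus $X$ is locally smooth over $\{a_1=0\}\subset\PP^n\times\PP^n$, which is locally a quadric cone of rank $2\,\mathrm{rk}\,\psi\geqslant 4$.

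Suppose that all $\lambda_j$ are non-zero. Rescaling the $x_j$, we may take $\lambda_j=1$. The $i$-th block contributes $6$ to the rank of the quadratic form $a_1+a_2+a_3$ if $s_i\ne -1$, and $4$ if $s_i=-1$. The $w$-part is non-degenerate. So this case occurs exactly when some $s_i=-1$. The restriction of this form to the locally smooth variety $\{a_2=a_3=0\}$ has Hessian of rank at least $4m-4\geqslant 4$.

Thus all singularities are hypersurface singularities with Hessian of rank at least $4$, and these are normal and canonical. The Koszul complex gives $h^0(\OO_X)=1$, and adjunction shows that $X$ is Fano.
\end{proof}

\paragraph*{\bf The group $G$}
Let $U_+$ be the sum of the blocks with $s_i=1$ and the $w$-axis, if there is one. Let $U_-$ be the sum of the blocks with $s_i=-1$. Let $H$ be generated by $\mathrm{O}(U_+)$, $\mathrm{Sp}(U_-)$ and the torus $(p_i,q_i)\mapsto(t_ip_i,t_i^{-1}q_i)$. It preserves $\psi$, so it acts diagonally on $X$. Let $x\mapsto\bar x$ swap $p_i$ and $q_i$ for all $i$, so that $\psi(\bar x,\bar y)=\psi(y,x)$. Let $G$ be generated by $H$ and
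$$
\sigma\colon(x_1,x_2,x_3)\mapsto(x_2,x_3,x_1),\qquad \iota\colon(x_1,x_2,x_3)\mapsto(\bar x_2,\bar x_1,\bar x_3).
$$
Then $G$ is reductive.

\paragraph*{\bf The $G$-invariant divisors}
Until the end of Section~\ref{section:special}, we fix a $G$-invariant prime divisor $\EE$ over $X$. We must show that $\beta(\EE)>0$.

Represent the generic point of $X$ by vectors $x_j\in V\otimes\OO$ that are non-zero modulo $t$. The order of a multihomogeneous polynomial in the $x_j$ is independent of this choice and is preserved by $G$. In particular, $v(p_{ij})=v(q_{ij})=\rho_i$ depends only on $i$.

\begin{lemma}
\label{lemma:cyclic}
Let $g_j$ and $g_j^\prime$ be multihomogeneous expressions of the same degree and the same finite order, permuted cyclically by $\sigma$, with $g_1g_2g_3=g_1^\prime g_2^\prime g_3^\prime$. If $b,b^\prime\in\CC$ and $b^3\ne b^{\prime 3}$, then $v(bg_j-b^\prime g_j^\prime)=v(g_j)$.
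\end{lemma}

\begin{proof}
Otherwise $b\equiv b^\prime g^\prime_j/g_j$ modulo $t$ for one $j$, and hence for all $j$. Multiply these three congruences.
\end{proof}

We define three $1$-forms and a quartic polynomial on $L\otimes F$ by
$$
\theta_j=\psi(dx_j,x_{j+1})=-\psi(x_j,dx_{j+1}),\qquad
D=\sum_j\psi(dx_j,dx_{j+1})\,\theta_{j+1}\theta_{j+2}.
$$
The products in $D$ are symmetric. Neither $\theta_j$ nor $D$ changes if we add a multiple of $x_j$ to $dx_j$. For $\zeta\in\mathrm{Lie}\,H$, we have $\theta_j(\zeta)=\psi(\zeta x_j,x_{j+1})$. Set
$$
\theta=v(\theta_1)=v(\theta_2)=v(\theta_3),\qquad \Theta=v(\theta_1\wedge\theta_2\wedge\theta_3).
$$

\begin{lemma}
\label{lemma:theta}
One has $2A>3(n-1)\theta$.
\end{lemma}

\begin{proof}
We may assume that $\theta>0$. The torus field of the $i$-th block gives $v(p_{ij}q_{i,j+1}-s_iq_{ij}p_{i,j+1})\geqslant\theta$. By Lemma~\ref{lemma:cyclic}, we get $\rho_i\geqslant\theta/2$ whenever $s_i\ne 1$. The fields in $\mathfrak{so}(U_+)$ show that all $2\times 2$ minors of the $U_+$-components of $x_j$ and $x_{j+1}$ have order at least $\theta$.

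So the centre of $\EE$ lies in the quadric $\{\psi(x,x)=0\}\subset\PP(U_+)$, embedded diagonally. Set $u=\dim U_+$. If $u\leqslant 2$, this quadric is empty or consists of two points swapped by $\iota$. Hence $u\geqslant 3$.

We may assume that $s_1=1$. Since $\mathrm{O}(U_+)$ acts irreducibly, the $p_{1j}$ are units, and we normalise $p_{1j}=1$. The equations express the sums $q_{1j}+q_{1,j+1}$, and hence the $q_{1j}$, through the remaining $3(n-1)$ coordinates. So these are local coordinates on $X$. Those outside $U_+$ have order at least $\theta/2$. The $2(u-2)$ coordinates of $x_2-x_1$ and $x_3-x_1$ in $U_+$ have order at least $\theta$. Therefore
\[
A\geqslant\tfrac32(N-u)\theta+2(u-2)\theta>\tfrac32(N-2)\theta.\qedhere
\]
\end{proof}

\section{A lower bound for the $\beta$-invariant}
\label{section:bound}

\begin{proposition}
\label{proposition:bound}
There is a constant $0<\gamma<\frac{n-1}{3}$, depending only on $n$, with the following property. Suppose that $D\ne 0$, and set
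$$
B=2A-(n-1-\gamma)\Theta-\gamma v(D).
$$
If $B>0$, or if $B=0$ and $\Theta>3\theta$, then $\beta(\EE)>0$.
\end{proposition}

The proof takes up this section.

\paragraph*{\bf A basis of sections}
Forgetting $x_j$ maps $X$ onto a hypersurface in $\PP^n\times\PP^n$, so its general fibre has dimension $n-2$. Thus $\xi_j,\eta_j\in V^*\otimes F$ are linearly independent. Complete them to a basis
$$
z_j,\ \xi_j,\ \eta_j,\ y_{j,1},\ldots,y_{j,n-2}
$$
with $z_j(x_j)=1$ and $y_{j,l}(x_j)=0$. Let $\mathrm{det}_j$ be its determinant. The residue formula for a complete intersection gives
\begin{equation}
\label{equation:Omega}
\theta_1\wedge\theta_2\wedge\theta_3\wedge\bigwedge_{j,l}y_{j,l}(dx_j)=\pm\,\mathrm{det}_1\mathrm{det}_2\mathrm{det}_3\cdot\Omega,\qquad v(\Omega)=A.
\end{equation}
Since $n\geqslant 3$, we can rescale $y_{j,1}$ so that $\mathrm{det}_j=1$. In these coordinates,
$$
a_j=z_j\eta_{j+1}+\xi_jz_{j+1}+(\text{terms without }z_j,z_{j+1}).
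$$
Order monomials first by their total degree in the $z_j$, and then by their total degree in the $\eta_j$. The leading monomials $z_j\eta_{j+1}$ are pairwise coprime, so the $a_j$ form a regular sequence and a Gr\"obner basis. Let $R$ be the quotient of the polynomial ring of $V^3$ by $(a_1,a_2,a_3)$. Then the \emph{standard} monomials, those not divisible by any $z_j\eta_{j+1}$, form a basis of $R\otimes F$.

\begin{lemma}
\label{lemma:unimodular}
In each multidegree $\mathbf d$, the determinant $\delta(\mathbf d)$ of the standard monomials with respect to a $\CC$-basis of $R_{\mathbf d}$ lies in $\CC^*$.
\end{lemma}

\begin{proof}
Consider the products $a^\alpha\mathfrak m$ of multidegree $\mathbf d$, where $a^\alpha=a_1^{\alpha_1}a_2^{\alpha_2}a_3^{\alpha_3}$ and $\mathfrak m$ is standard. They are related to the basis of all monomials by a unitriangular matrix. Our change of coordinates lies in $\mathrm{SL}_N(F)^3$, so their determinant with respect to the original monomials is $\pm 1$. Filtering by powers of the ideal $(a_1,a_2,a_3)$, we get $\prod_\alpha\delta(\mathbf d-\deg a^\alpha)\in\CC^*$. Now use induction on $\mathbf d$.
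\end{proof}

For $k\gg 0$, we have $H^0(X,-kK_X)=R_{(K,K,K)}$ with $K=k(n-1)$. Let $\mathcal{B}$ be the set of standard monomials of this multidegree. Write each of them as $(\eta_1\eta_2\eta_3)^i\mathfrak m$ with $i$ maximal, and replace it by $\Delta^i\mathfrak m$, where
$$
\Delta=\eta_1\eta_2\eta_3+\xi_1\xi_2\xi_3.
$$
If $i>0$, then $\mathfrak m$ contains no $z_j$, so all monomials of $\Delta^i\mathfrak m$ are standard. Thus this change of basis is unitriangular.

\paragraph*{\bf The Wronskian}
Substituting the Taylor series of the $x_j$ gives an $F$-linear map $R\otimes F\to F[[\tau]]$. The lowest parts of $z_j$, $\xi_j$, $\eta_{j+1}$, $y_{j,l}$ are $1$, $\theta_j$, $-\theta_j$, $y_{j,l}(dx_j)$, respectively.

To find the lowest part of $\Delta$, divide the series of $x_j$ by its coordinate $z_j$, and write the result as $x_j+u_j$. The equations become $\eta_{j+1}=-\xi_j-\psi(u_j,u_{j+1})$. So the lowest part of $\Delta$ is $-D$.

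Let $\ell_1,\ldots,\ell_d$ be the forms in \eqref{equation:Omega}, starting with $\theta_1,\theta_2,\theta_3$. Then the lowest part of $\Delta^i\mathfrak m$ is $\pm D^i\ell^\alpha$ for some $\alpha$. Its degree is $3K+i$ if $i>0$, and at most $3K$ if $i=0$.

We claim that, for fixed $i$, the monomials $\ell^\alpha$ are distinct. Suppose that $\mathfrak m\ne\mathfrak m^\prime$ give the same $\alpha$. Then
$$
\frac{\mathfrak m}{\mathfrak m^\prime}=\prod_j\Big(\frac{z_j\eta_{j+1}}{\xi_jz_{j+1}}\Big)^{e_j},
$$
and we may assume that $\max e_j>0$. If all $e_j$ are equal, then $\eta_1\eta_2\eta_3$ divides $\mathfrak m$. Otherwise, choose $j$ such that $e_j$ is maximal and $e_j>e_{j-1}$; then $z_j\eta_{j+1}$ divides $\mathfrak m$. Both are impossible.

By Lemmas~\ref{lemma:Wronskian} and \ref{lemma:unimodular}, every basis $\sigma_1,\ldots,\sigma_h$ of $H^0(X,-kK_X)$ therefore satisfies
\begin{equation}
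\label{equation:sum}
v(\sigma_1)+\cdots+v(\sigma_h)\leqslant\sum_{\mathcal{B}}\big(\alpha\cdot\nu+i\,v(D)\big).
\end{equation}

\paragraph*{\bf Mean exponents}
By the mean of an exponent, we mean the limit as $k\to\infty$ of its average over $\mathcal{B}$ divided by $k$. The limits exist, because $\mathcal{B}$ is the union of the lattice points of eight products of simplices, with negligible overlaps.

By symmetry, all $\xi_j$ and $y_{j,l}$ have the same mean exponent $\kappa$. All $z_j$ and $\eta_j$ have the same mean exponent $\mu>0$; here we use the symmetry $z_j\leftrightarrow\eta_{-j}$ of the leading monomials. Then
$$
(n-1)\kappa+2\mu=n-1.
$$
Let $\chi$ be the mean of $i$, and set $\gamma=(n-1)\chi/\mu$. The mean exponent of $\theta_j$ in $\ell^\alpha$ is $\kappa+\mu-\chi$. Since $\nu_1+\nu_2+\nu_3=\Theta$ and $\nu_1+\cdots+\nu_d=A$, formulas \eqref{equation:S} and \eqref{equation:sum} give
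$$
S_X(\EE)\leqslant\kappa A+(\mu-\chi)\Theta+\chi v(D).
$$
Equivalently,
\begin{equation}
\label{equation:beta}
\beta(\EE)\geqslant\frac{\mu}{n-1}B.
\end{equation}

To estimate $\gamma$, let $\pi>0$ be the limiting proportion of the monomials in $\mathcal{B}$ without $z_1,z_2,z_3$. Only these can have $i>0$. Among them, the exponents of the $\eta_j$ are independent, and each exceeds $Kx$ with limiting probability $(1-x)^{n-1}$. Hence $\chi=\pi\frac{n-1}{3n-2}$.

The monomials without $z_1,z_2,\eta_1$ have limiting proportion $\frac{n-1}{n}\pi\geqslant\frac23\pi$. In both sets, $\eta_2$ has mean exponent $\frac{n-1}{n}$. Thus $\mu\geqslant\frac53\pi\frac{n-1}{n}$, and
$$
\frac{\gamma}{n-1}\leqslant\frac{3n}{5(3n-2)}<\frac13.
$$

\paragraph*{\bf Strict inequality}
It remains to show that \eqref{equation:beta} is strict if $\Theta>3\theta$. Since $\nu_1=\theta$, there is $j\in\{1,2\}$ with $\nu_{j+1}>\nu_j$. The symmetry $\sigma$ gives $v(\theta_2)=\nu_1$ and $v(\theta_1\wedge\theta_3)=\nu_1+\nu_2$. So, in \eqref{equation:triangular}, the coefficient of $\tau_j$ in $\theta_{j+1}$ has order exactly $\nu_j$.

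For fixed $i$, divide the monomials $\ell^\alpha$ into strings, whose members differ by powers of $\theta_{j+1}/\theta_j$. Let $b_1<\cdots<b_l$ be the exponents of $\theta_{j+1}$ in a string. Lemma~\ref{lemma:Wronskian}(4) used the columns in which $\tau_{j+1}$ has these exponents. Use instead the columns in which it has exponents $0,\ldots,l-1$, keeping the total degree in $\tau_j,\tau_{j+1}$ and all other exponents.

The new minor is block triangular, with one block for each string. Up to scaling rows and columns, the block is the invertible matrix $\big(\binom{b_r}{r^\prime-1}\big)_{1\leqslant r,r^\prime\leqslant l}$. The order of its determinant is smaller than before by
$$
(\nu_{j+1}-\nu_j)\sum_{r=1}^l(b_r-r+1)\geqslant lb_1.
$$

The exponent of $\theta_j$ never exceeds $2K$. On the other hand, the total degree in $\theta_j,\theta_{j+1}$ is at least $\frac52K$ for a positive proportion of $\mathcal{B}$: take the monomials without $z_1,z_2,z_3$ that are close to $(\xi_j\xi_{j+1}\eta_{j+2})^K$. Their strings have $b_1\geqslant K/2$. So we can subtract a fixed positive multiple of $kh$ from the right hand side of \eqref{equation:sum}. This proves Proposition~\ref{proposition:bound}.

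\section{K-polystability of $X_s$: the main case}
\label{section:general}

In this section, we allow ourselves to reorder the blocks and to swap the names of $p_2$ and $q_2$. The first two blocks of $\psi$ are then $b_ip_i(x)q_i(y)+b_i^\prime q_i(x)p_i(y)$, where $(b_1,b_1^\prime)=(1,s_1)$, and $(b_2,b_2^\prime)$ is $(1,s_2)$ or $(s_2,1)$. The determinant of the coefficients of $q_1,q_2$ in $\xi_j,\eta_j$ is
$$
\delta_j=b_1^\prime b_2\,p_{1,j+1}p_{2,j-1}-b_1b_2^\prime\,p_{1,j-1}p_{2,j+1}.
$$
We assume that, for some such choice,
\begin{equation}
\label{equation:star}
v(\delta_j)=\rho_1+\rho_2.
\end{equation}
The pair $(b_1^\prime b_2,b_1b_2^\prime)$ is $(s_1,s_2)$ or $(s_1s_2,1)$. So, by Lemma~\ref{lemma:cyclic}, this assumption holds unless all $s_i$ equal $1$ or all $s_i$ equal $-1$.

We will prove that
\begin{equation}
\label{equation:goal}
B\geqslant 0,\quad\text{and}\quad B=0\ \text{ implies }\ 2A\leqslant(n-1)\Theta.
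\end{equation}
By Lemma~\ref{lemma:theta}, the last inequality forces $\Theta>3\theta$. So Proposition~\ref{proposition:bound} will give $\beta(\EE)>0$.

Let $V^\prime=\{p_1=q_1=p_2=q_2=0\}$, which has dimension $n-3$, and let $\psi^\prime=\psi|_{V^\prime}$. Set
$$
\omega_j=d\log\frac{p_{1j}}{p_{2j}},\qquad u_j=dx_j-\frac{dp_{2j}}{p_{2j}}x_j,
$$
and let $u_j^\prime$ be the $V^\prime$-component of $u_j$. Then
$$
p_1(u_j)=p_{1j}\omega_j,\qquad p_2(u_j)=0,\qquad \xi_j(u_j)=\theta_j,\qquad \eta_j(u_j)=-\theta_{j-1}.
$$
Consider the ordered list of $1$-forms
$$
\omega_1,\ \omega_2,\ \omega_3,\quad \theta_1,\ \theta_3,\quad u_1^\prime,\quad \theta_2,\quad u_2^\prime,\quad u_3^\prime,
$$
where $u_j^\prime$ stands for its $n-3$ coordinates. Apply \eqref{equation:Omega} with $z_j=p_2/p_{2j}$. Here $\mathrm{det}_j=\pm\delta_j/(p_{1j}p_{2j})$, which is a unit by \eqref{equation:star}. So the list is a basis, and its wedge product has order $A$.

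Let $\vartheta_j$ be the successive order of $\theta_j$, and let $C_j$ be the sum of the successive orders of the coordinates of $u_j^\prime$. Set $\Theta^\prime=\vartheta_1+\vartheta_2+\vartheta_3$ and $C_0=v(\omega_1\wedge\omega_2\wedge\omega_3)$. Then
\begin{equation}
\label{equation:A}
A=C_0+\Theta^\prime+C_1+C_2+C_3,\qquad C_0\geqslant 0,\qquad\Theta\leqslant\Theta^\prime.
\end{equation}
Let $L^0\subset L$ be the common kernel of the closed forms $\omega_j$. It is closed under the Lie bracket.

\begin{lemma}
If $n\geqslant 4$, then \eqref{equation:goal} holds.
\end{lemma}

\begin{proof}
Set
$$
L^1=L^0\cap\ker\theta_1\cap\ker\theta_3,\qquad L^2=L^1\cap\ker u_1^\prime\cap\ker\theta_2,\qquad L^3=L^2\cap\ker u_2^\prime.
$$
Then $\Lambda_j=u_j^\prime(L^j)$ is a lattice in $V^\prime\otimes F$, and the determinant of a basis of $\Lambda_j$ has order $C_j$. Let $o_j$ be the least order of a value of $\psi^\prime$ on $\Lambda_j\times\Lambda_{j+1}$. Writing the triple $(\psi^\prime,\psi^\prime,\psi^\prime)$ in bases of these lattices and applying Lemma~\ref{lemma:invariants}, we get
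\begin{equation}
\label{equation:lattices}
(n-3)(o_1+o_2+o_3)\leqslant 2(C_1+C_2+C_3).
\end{equation}

We claim that $\vartheta_j\leqslant o_j$. For $\partial,\partial^\prime\in L^0\cap\ker\theta_j$, differentiating $\theta_j(\partial)=\theta_j(\partial^\prime)=0$ gives
$$
\theta_j\big([\partial,\partial^\prime]\big)=\psi^\prime\big(u^\prime_j(\partial),u^\prime_{j+1}(\partial^\prime)\big)-\psi^\prime\big(u^\prime_j(\partial^\prime),u^\prime_{j+1}(\partial)\big).
$$
Take $(\partial,\partial^\prime)$ in $L^1\times L^2$, $L^2\times L^3$ or $L^3\times L^1$, for $j=1$, $2$ or $3$ respectively. In each case, the second term vanishes. So it is enough to check that $[\partial,\partial^\prime]$ is killed by all forms that precede $\theta_j$ in our list.
\begin{itemize}
\item For $j=1$, this holds because the bracket lies in $L^0$.
\item For $j=3$, the displayed formula gives $\theta_1([\partial,\partial^\prime])=0$, since $u_1^\prime(\partial)=u_2^\prime(\partial)=0$.
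\item For $j=2$, both derivations are killed by $u_1$, since $\delta_1\ne 0$. This means that they vanish on the function field of the first factor $\PP^n$, and then so does their bracket.
\end{itemize}
This proves the claim.

On $L^0\cap\ker\theta_1$, we have $D=\psi^\prime(u_1^\prime,u_2^\prime)\theta_2\theta_3$. There the forms $\theta_2$ and $\theta_3$ have orders at most $\vartheta_2$ and $\vartheta_3$. Evaluating the polarisation of the quadratic factor on $L^1\times L^2$ shows that this factor has order at most $o_1$. Thus
$$
v(D)\leqslant\Theta^\prime+o_1-\vartheta_1.
$$
Together with \eqref{equation:A}, \eqref{equation:lattices} and the claim, this gives
$$
B\geqslant(n-1-\gamma)(\Theta^\prime-\Theta)+(n-3-\gamma)(o_1-\vartheta_1).
$$
Both coefficients are positive, since $\gamma<\frac{n-1}{3}\leqslant n-3$. So $B\geqslant 0$. If $B=0$, then $\Theta^\prime=\Theta$ and $o_1=\vartheta_1$. In this case $v(D)\leqslant\Theta$, and therefore $2A\leqslant(n-1)\Theta$.
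\end{proof}

\begin{lemma}
If $n=3$, then \eqref{equation:goal} holds.
\end{lemma}

\begin{proof}
Now $V^\prime=0$ and $A=C_0+\Theta^\prime\geqslant\Theta$. It is enough to prove that $v(D)\leqslant A$, since this gives $B\geqslant(2-\gamma)(A-\Theta)$.

On $L^0$, we have $\psi(u_j,u_{j+1})=0$ and
$$
q_1(u_j)=\frac{b_2p_{2,j-1}\theta_j+b_2^\prime p_{2,j+1}\theta_{j-1}}{\delta_j}.
$$
So the derivative of $D$ in a direction $\partial\in L$, restricted to $L^0$, is $\sum_j\omega_j(\partial)Q_j$, where
\begin{align*}
Q_j&=p_{1j}\theta_{j+1}\big(b_1q_1(u_{j+1})\theta_{j+2}+b_1^\prime q_1(u_{j-1})\theta_j\big)\\
&=\theta_{j+1}^2\big({*}\,b_1b_2\theta_{j+2}+{*}\,b_1^\prime b_2^\prime\theta_j\big)+\big({*}\,b_1b_2^\prime+{*}\,b_1^\prime b_2\big)\theta_1\theta_2\theta_3.
\end{align*}
Here each $*$ is a unit of $\OO$, by \eqref{equation:star}.

Some sum $Q$ of the $Q_j$ reduces modulo $t$ to a semistable cubic form in $\theta_1,\theta_2,\theta_3$. Indeed, there are three cases.
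\begin{itemize}
\item If the coefficient of $\theta_1\theta_2\theta_3$ in some $Q_j$ is a unit, then $Q=Q_j$ degenerates to a triangle under a one-parameter subgroup of $\mathrm{SL}_3$. This case includes $b_1b_2=b_1^\prime b_2^\prime=0$.
\item Otherwise, if $b_1b_2$ and $b_1^\prime b_2^\prime$ are both non-zero, then $Q=Q_1+Q_2$ degenerates in the same way to the triangle $\theta_1({*}\,\theta_2^2+{*}\,\theta_3^2)$.
\item In the remaining case, exactly one of these two products is non-zero. Then $Q=Q_1+Q_2+Q_3$ reduces to a Klein cubic, which is smooth.
\end{itemize}
So some $\mathrm{SL}_3$-invariant of ternary cubics, of degree $r>0$, is a unit at $Q$. Passing to a basis of $L^0$ multiplies it by the $r$-th power of a determinant of order $\Theta^\prime$. Hence $v(Q|L^0)\leqslant\Theta^\prime$.

The image of $(\omega_1,\omega_2,\omega_3)\colon L\to\OO^3$ has colength $C_0$, so it contains $t^{C_0}\OO^3$. Thus $t^{C_0}Q$ is one of the above derivatives of $D$, and $v(D)\leqslant C_0+\Theta^\prime=A$.
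\end{proof}

\section{K-polystability of $X_s$: symmetric and skew-symmetric blocks}
\label{section:special}

We now suppose that all $s_i$ equal $1$ or all $s_i$ equal $-1$, and that \eqref{equation:star} fails. Let $U=U_+$ or $U=U_-$, respectively.

All coordinates of the $x_j$ in $U$ are units, because $H$ acts irreducibly on $U$, and the $x_j$ cannot all reduce to the $w$-axis. So the minor $p_1\wedge p_2$ vanishes on $x_j\wedge x_{j+1}$ modulo $t$, and the same holds for its $H$-translates. In the symmetric case, these span $\wedge^2V^*$. In the skew case, they span the annihilator in $\wedge^2U^*$ of a bivector of rank $2m\geqslant 4$.

In both cases, the $U$-components of the $x_j$ are therefore proportional modulo $t$. In the skew case with $\varepsilon=1$, the equations then give $v(w(x_j))>0$. Thus the centre of $\EE$ lies in the small diagonal. We normalise $p_{1j}=1$.

\begin{lemma}
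If all $s_i$ equal $1$, then $\beta(\EE)>0$.
\end{lemma}

\begin{proof}
The order of a tensor is the least order of its coordinates. Set
$$
e=v(x_j\wedge x_{j+1})=v(x_{j+1}-x_j)>0,\qquad h=v(x_1\wedge x_2\wedge x_3),\qquad r=v\big(\psi(x_j,x_j)\big).
$$
We will show that
\begin{equation}
\label{equation:symmetric}
\Theta\leqslant 2h,\qquad v(D)<\Theta,\qquad A-\Theta\geqslant(n-3)h.
\end{equation}
Then $B=2(A-\Theta)-(n-3)\Theta+\gamma(\Theta-v(D))>0$, as required.

On $\mathfrak{so}(V)\cong\wedge^2V^*$, the form $\theta_j$ is given by $x_j\wedge x_{j+1}$. The wedge product of these three elements of $\wedge^2V\otimes\OO$ has order $2h$. This gives the first inequality.

We have $\theta_1=\psi(dx_1,x_2-x_1)+\frac12d\psi(x_1,x_1-x_2)$, so $\Theta\geqslant 3\theta\geqslant 3e$. Write $g_j=q_{1j}$, and let $\zeta$ be the torus field of the first block. Then
$$
\theta_j(\zeta)=g_{j+1}-g_j,\qquad\psi(\zeta x_j,\zeta x_{j+1})=-g_j-g_{j+1}.
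$$
The minor $g_{j+1}-g_j$ has order exactly $e$, since $\mathrm{O}(V)$ acts irreducibly on $\wedge^2V^*$. If $\omega$ is a primitive cube root of unity, then
$$
D(\zeta)\equiv 2g_1(g_1+\omega g_2+\omega^2g_3)(g_1+\omega^2g_2+\omega g_3)\pmod{t^{3e}}.
$$
The last two factors span the same space as the differences $g_{j+1}-g_j$. They are swapped by a transposition, and here $G$ contains all permutations of the $x_j$. So both have order $e$, and $v(D)\leqslant 2e<\Theta$.

For the third inequality, let $P_j\subset V\otimes\OO$ be the orthogonal complement of $x_{j-1}$ and $x_{j+1}$. It has rank $n-1$. Let $P_j^\prime\subset P_j$ be generated by $x_j$ and the vectors $\partial x_j$, where $\partial\in L$ is killed by $\theta_1,\theta_2,\theta_3$ and satisfies $\partial x_i=0$ for $1\leqslant i<j$. Let $l_j$ be the length of $P_j/P_j^\prime$. Since $v(\xi_j\wedge\eta_j)=e$, taking successive orders in \eqref{equation:Omega} gives
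$$
A-\Theta=l_1+l_2+l_3-3e.
$$

The linear form $\psi(x_1,\,\cdot\,)$ has order $h-e$ on $P_1$. It has order at least $r$ on $P_1^\prime$, as $2\psi(x_1,\partial x_1)=\partial\psi(x_1,x_1)$. So $l_1\geqslant r-h+e$.

If $\partial x_1=0$, then $\partial x_2=\partial(x_2-x_1)$ is divisible by $t^e$. So $l_2\geqslant(n-2)e$.

Let $\Pi$ be the direct summand of $V\otimes\OO$ with basis $x_1$, $(x_2-x_1)/t^e$. If $\partial x_1=\partial x_2=0$, then $x_1\wedge x_2\wedge\partial x_3$ has order at least $h$. So the image of $P_3^\prime$ in $(V\otimes\OO)/\Pi$ is divisible by $t^{h-e}$. The cokernel of $P_3\to(V\otimes\OO)/\Pi$ is $\Pi^*/\Pi$. Hence the elementary divisors of this map are $n-3$ units and the two elementary divisors of $\psi|_\Pi$. By Lemma~\ref{lemma:cyclic},
$$
v\big(\psi(x_2-x_1,x_2-x_1)\big)=v\big(\psi(x_1,x_1)+\psi(x_2,x_2)\big)=r,
$$
so one of these two has order at most $r-2e$. Therefore $l_3\geqslant(n-2)(h-e)-(r-2e)$.

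Adding the three estimates, we obtain $A-\Theta\geqslant(n-3)h$.
\end{proof}

\begin{lemma}
If all $s_i$ equal $-1$ and $n\geqslant 4$, then $\beta(\EE)>0$.
\end{lemma}

\begin{proof}
Write $g_j=q_{1j}$ and $w_j=w(x_j)$. Let $y_j$ be the component of $x_j$ in the blocks $2,\ldots,m$, and let $\langle\,,\rangle$ be the symplectic form on these blocks. The equations of $X$ are
$$
g_{j+1}-g_j+\langle y_j,y_{j+1}\rangle+\varepsilon w_jw_{j+1}=0.
$$
Eliminating $g_2$ and $g_3$, we identify our chart with the hypersurface
\begin{equation}
\label{equation:chart}
\langle y_2-y_1,y_3-y_1\rangle+\varepsilon(w_1w_2+w_2w_3+w_3w_1)=0.
\end{equation}
By $G$-invariance, all non-zero linear functions of $y_{j+1}-y_j$ have the same order $e>0$.

Identify $\mathfrak{sp}(U)$ with $\mathrm{Sym}^2U^*$. Up to constants, the values of $\theta_j$ on the fields $p_1^2$, $p_1p_2$, $p_2^2$ are
$$
1,\qquad p_{2j}+p_{2,j+1},\qquad p_{2j}p_{2,j+1}.
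$$
Their determinant is $\pm\prod_j(p_{2,j+1}-p_{2j})$. So $\theta=0$ and $\Theta\leqslant 3e$.

The field $p_1^2$ only translates the $g_j$, and adding an $\OO$-multiple of it moves any element of $L$ into $L^\prime=L\cap\ker\theta_1$. Applying this to $p_1p_2$ shows that $\theta_2$ and $\theta_3$ have order at most $e$ on $L^\prime$. Next, take a constant vector $y$ and $\zeta\in\mathfrak{sp}_{2m-2}$. Some element of $\mathfrak{sp}(U)\otimes\OO$ lies in $L^\prime$, kills $p_1$ and $w$, and sends $y_j$ to $y+\zeta(y_j-y_1)$. On it, $\psi(dx_1,dx_2)$ takes the value $\langle y,\zeta(y_2-y_1)\rangle$, which has order $e$ for suitable $y$ and $\zeta$. Hence $v(D)\leqslant v(D|L^\prime)\leqslant 3e$, and
$$
B\geqslant 2A-3(n-1)e.
$$
Equality here requires $\Theta=3e>3\theta$. So it is enough to prove that $2A\geqslant 3(n-1)e$, or else that $B>0$.

Suppose that $n$ is odd, so that $n\geqslant 5$. The residue form of \eqref{equation:chart} contains the differentials of $2n-3$ coordinates of $y_2-y_1$ and $y_3-y_1$, and is divided by one such coordinate. So $A\geqslant(2n-4)e$, which suffices.

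Suppose that $n$ is even, and set $\rho=v(w_j)>0$. By Lemma~\ref{lemma:cyclic}, we have $v(w_j+w_{j+1})=\rho$. Let $dy$ be the wedge product of the differentials of all coordinates of $y_1,y_2,y_3$. Then $v(dy)\geqslant 2(n-2)e$, and
$$
\Omega=\pm\frac{dy\wedge dg_1\wedge dw_1\wedge dw_2}{w_1+w_2}.
$$
So $A\geqslant(2n-4)e+\rho$. This suffices unless $n=4$ and $2\rho<e$.

In that case, we compute modulo the differentials of the $y_j$:
$$
\theta_1=-dg_1+w_2dw_1,\qquad\theta_2-\theta_1=(w_1+w_3)dw_2,\qquad\theta_1-\theta_3=(w_2+w_3)dw_1.
$$
Thus $dy\wedge\theta_1\wedge\theta_2\wedge\theta_3=\pm\prod_j(w_j+w_{j+1})\,\Omega$. This gives $A-\Theta\geqslant 4e-3\rho>\frac52e$. Since $\gamma<1$, we get
\[
B=2(A-\Theta)-(1-\gamma)\Theta-\gamma v(D)>5e-3e>0.\qedhere
\]
\end{proof}

\begin{lemma}
If $n=3$ and $s_1=s_2=-1$, then $\beta(\EE)=\frac{103}{240}$.
\end{lemma}

\begin{proof}
Let $\mathcal{U}$ be the tautological bundle on the Lagrangian Grassmannian of $(V,\psi)$, and let $\widetilde{X}$ be the triple fibre product of $\PP(\mathcal{U})$ over it. Then $\widetilde X\to X$ is a small resolution. The preimage of the diagonal is $Z\cong\PP(\mathcal{U})$. It has codimension two and is homogeneous under $\mathrm{Sp}_4$.

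The exceptional divisor of the blowup of $Z$ is $Z\times\PP^1$. The group $G$ contains all permutations of the $x_j$, since $x\mapsto\sqrt{-1}\,\bar x$ is symplectic. They act on this $\PP^1$ without a common fixed point. So the exceptional divisor has no proper $G$-invariant irreducible subvariety, and it must be $\EE$. In particular, $A=2$.

The direct image of $-kK_{\widetilde X}$ on the Grassmannian is
$$
\big(\mathrm{Sym}^{2k}\mathcal{U}^*\big)^{\otimes 3}=\bigoplus_{i=0}^{3k}\Big(\mathrm{Sym}^{6k-2i}\mathcal{U}^*\otimes(\det\mathcal{U}^*)^{i}\Big)^{\oplus(\min\{i,6k-2i\}+1)}.
$$
On a fibre $(\PP^1)^3$, the $i$-th graded piece of the filtration by order along the diagonal embeds into a sum of copies of $H^0(\OO_{\PP^1}(6k-2i))$. So it is the $i$-th summand. By the Borel--Weil theorem and Weyl's formula, the bundle in brackets has $\frac16(6k-2i+1)(i+1)(6k-i+2)(6k+3)$ independent sections. Thus, with $f(x)=\min\{x,6-2x\}\,x(3-x)(6-x)$, we get
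\[
S_X(\EE)=\frac{\int_0^3xf(x)\,dx}{\int_0^3f(x)\,dx}=\frac{377/10}{24}=\frac{377}{240}.\qedhere
\]
\end{proof}

So $\beta(\EE)>0$ in all cases, and part (1) of the Main Theorem follows from Zhuang's criterion.

\section{The K-moduli stack}
\label{section:moduli}

\begin{lemma}
\label{lemma:GIT}
A triple is GIT polystable if and only if it is $\Gamma$-equivalent to some $(\psi_s,\psi_s,\psi_s)$. For a triple of non-degenerate forms, this holds if and only if the holonomy is diagonalisable. The invariants $c_0,\ldots,c_m$ define an isomorphism $\mathbf{P}/\!\!/\Gamma\cong\PP^m$.
\end{lemma}

\begin{proof}
Rescale the coordinates so that the $i$-th block of $\psi_s$ is multiplied by $(1+|s_i|^2)^{-1/2}$ and the $w$-term by $2^{-1/2}$. The resulting matrix $M$ satisfies $MM^*+M^T\overline{M}=I$. So the triple $(M,M,M)$ is a zero of the moment map for $\mathrm{SU}_N^3$, and it is polystable by the Kempf--Ness theorem \cite{KN}. If all $s_i$ are non-zero, its holonomy is diagonal, with eigenvalues $s_i^{\pm3}$ on the $i$-th block.

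Conversely, suppose that $\ba$ has diagonalisable holonomy. Choose bases with $A_1=A_2=I$. Then $A_3$ is defined up to congruence, and the holonomy is $A_3^{-1}A_3^T$. The form $A_3$ pairs each eigenspace with the eigenspace of the inverse eigenvalue. It is symmetric on the eigenspace of $1$, and skew on that of $-1$. So it splits into antidiagonal $2\times 2$ blocks and at most one $1\times 1$ block. Reordering and rescaling the coordinates turns $\ba$ into some $(\psi_s,\psi_s,\psi_s)$, and we may take $|s_i|\leqslant 1$.

This applies to a general triple. So the image of the compact polydisc $\{|s_i|\leqslant 1\}$ in $\mathbf{P}/\!\!/\Gamma$ is dense, and hence is the whole quotient. Thus there are no other polystable orbits.

By Lemma~\ref{lemma:invariants}, the $c_k$ have no common zero on these orbits, and they define a surjective morphism $\mathbf{P}/\!\!/\Gamma\to\PP^m$. They determine the numbers $s_i^3$ up to permutation and inversion, so it is also injective. By Zariski's main theorem, it is an isomorphism.
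\end{proof}

Let $H_1,H_2,H_3$ be the pullbacks to $X_{\ba}$ of the three hyperplane classes.

\begin{lemma}
\label{lemma:deformations}
Suppose that $X_{\ba}$ and $X_{\ba^\prime}$ are klt Fano varieties of dimension $3n-3$. Then every isomorphism between them is induced by a unique element of $\Gamma$, and this element takes $\ba$ to $\ba^\prime$. Every deformation of $X_{\ba}$ over an Artin local ring is induced by a deformation of $\ba$, uniquely up to the action of $\Gamma$.
\end{lemma}

\begin{proof}
We first show that the $H_j$ generate $\mathrm{Pic}(X_{\ba})$. For $s=(1,\ldots,1)$, the projection of $X_s$ to the flag variety $\{a_1=0\}$ is a $\PP^{n-2}$-bundle outside the locus $x_1=x_2$. This locus has codimension $n-1\geqslant 2$ in $X_s$. So the claim holds for $X_s$, and hence for all smooth members, where $\mathrm{Pic}=H^2(\,\cdot\,,\mathbb{Z})$. A line bundle on $X_{\ba}$ extends to a smoothing, since $H^2(\OO_{X_{\ba}})=0$. If it is trivial on the smooth fibres, then it is trivial on $X_{\ba}$ by semicontinuity. This gives the claim in general.

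Since $n\geqslant 3$, the variety $X_{\ba}$ contains lines of degrees $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. So the $H_j$ span the nef cone, and every isomorphism permutes them. The Koszul complex shows that $H^0(H_j)=V^*$, and that $V^*\otimes V^*\to H^0(H_j+H_{j+1})$ is surjective with kernel $\CC a_j$. This proves the first assertion.

The bundles $\OO_{X_{\ba}}$, $H_j$ and $H_j+H_{j+1}$ have no higher cohomology. So the $H_j$ extend uniquely to any deformation, their sections extend, and so do the three kernels. By flatness and Nakayama's lemma, the extended equations define the deformation.
\end{proof}

We can now complete the proof of the Main Theorem. If $\ba$ is semistable, its orbit closure contains some $(\psi_s,\psi_s,\psi_s)$. Having dimension $3n-3$, being klt and being K-semistable \cite{BLX} are open conditions. So part (1) shows that $X_{\ba}$ is a K-semistable Fano variety with K-polystable degeneration $X_s$. We obtain a morphism
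$$
\Phi\colon[\mathbf{P}^{\mathrm{ss}}/\Gamma]\to\mathcal{M}^{\mathrm{Kss}}_{3n-3}.
$$
By Lemma~\ref{lemma:deformations}, it is \'etale, injective on points and bijective on automorphism groups. Hence it is an open immersion.

Its image is open and contains the K-polystable degeneration of each of its members. So it is the full preimage of the image of $\mathbf{P}/\!\!/\Gamma$ in the K-moduli space. The latter image is closed, since $\mathbf{P}/\!\!/\Gamma\cong\PP^m$ is proper. Thus $\Phi$ is an isomorphism onto a connected component, which proves (3).

Finally, suppose that $X_{\ba}$ is a K-semistable Fano variety of dimension $3n-3$. It deforms to a general member of the family, so it lies in this component. By Lemma~\ref{lemma:deformations}, the triple $\ba$ is semistable. Moreover, $X_{\ba}$ is K-polystable if and only if it is isomorphic to some $X_s$. By Lemmas~\ref{lemma:GIT} and \ref{lemma:deformations}, this happens if and only if $\ba$ is polystable. This proves (2).

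\end{document}
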